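# Deformation rings for Nakayama algebras, cyclic blocks and self-injective algebras of finite type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bleher and Wackwitz computed the deformation rings of indecomposable modules over self-injective Nakayama algebras, in equal characteristic, and showed that they are universal. We extend their theorem to all split Nakayama algebras and to arbitrary complete local coefficient rings. This gives the universal deformation ring over the Witt vectors of every indecomposable module in a cyclic block. We then determine the versal rings for all representation-finite self-injective algebras over an algebraically closed field, and decide which are universal. Finally, we prove that all indecomposable modules in a block have universal deformation rings if and only if the defect groups are cyclic.

## 1. Introduction

Let $\mathcal O$ be a complete local commutative Noetherian ring with residue field $k$. Let $A$ be an $\mathcal O$-algebra that is free of finite rank, and put $\bar A=k\otimes_{\mathcal O}A$. For algebras over a field we take $\mathcal O=k$. Modules are finitely generated left modules.

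Let $R$ be a complete local commutative Noetherian $\mathcal O$-algebra with residue field $k$. A *lift* of an $\bar A$-module $V$ over $R$ is an $R$-free module $M$ over $RA=R\otimes_{\mathcal O}A$, together with an isomorphism $k\otimes_RM\cong V$. Isomorphism classes of lifts form a continuous functor $\mathrm{Def}_V$. It has tangent space $\mathrm{Ext}^1_{\bar A}(V,V)$ and a versal ring $R(A,V)$, by the standard arguments of [Sch, Ma, BV1]. We call $V$ *universal* if $R(A,V)$ represents $\mathrm{Def}_V$.

### Previous results

* If $A$ is self-injective over $k$ and $\underline{\mathrm{End}}(V)=k$, then $V$ is universal (Bleher and Vélez-Marulanda [BV1, Thm. 2.6]).
* For a block with cyclic defect group $D$ and $e$ simple modules, Bleher and Chinburg [BC] computed the ring over the Witt vectors when $\underline{\mathrm{End}}(V)=k$. This covers at most $2e$ of the $|D|-1$ rows of the stable Auslander–Reiten quiver.
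* Bleher and Wackwitz [BW] treated all indecomposable modules when $\mathcal O=k$ and $A$ is a self-injective split Nakayama algebra, or is stably equivalent of Morita type to one. They asked for which algebras every indecomposable non-projective module is universal.

The later computations for self-injective algebras that I know of, such as [MSW, CRV1, CRV2], again assume $\underline{\mathrm{End}}(V)=k$.

### New results

For a monic $F\in\mathcal O[z]$ and $0\le n\le\deg F$, put
$$\mathcal D_n(\mathcal O,F)=\mathcal O[t_1,\dots,t_n]/(r_1,\dots,r_n),$$
where the $r_j$ are the coefficients of the remainder of $F$ on division by $z^n-t_1z^{n-1}-\dots-t_n$. This classical algebra classifies the monic divisors of $F$ of degree $n$. Write $F^\flat=(F-F(0))/z$.

Suppose $\bar A$ is a connected split basic Nakayama algebra with $e$ simple modules, not necessarily self-injective. It is a quotient of the path algebra of the oriented cycle on $\mathbb Z/e$. (If its quiver is linear, one arrow maps to zero.) Lift the vertices to orthogonal idempotents $\varepsilon_j\in A$ and the arrows to elements of $\varepsilon_{j+1}A\varepsilon_j$. Let $y$ be the sum of the lifted arrows.

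**Theorem A.** *Let $V$ be an indecomposable $\bar A$-module of length $ne+i$, whose projective cover $\bar A\varepsilon_j$ has length $\mu e+c$, where $0\le i,c<e$. The characteristic polynomial of $y$ on $A\varepsilon_j$ has the form $Y^cF(Y^e)$, with $F$ monic of degree $\mu$. The module $V$ is universal, and*
$$R(A,V)\cong\begin{cases}\mathcal D_n(\mathcal O,F)&\text{if } i\le c,\\ \mathcal D_n(\mathcal O/(F(0)),F^\flat)&\text{if } i>c.\end{cases}$$
*These rings are relative complete intersections. They are free of rank $\binom{\mu}{n}$ over $\mathcal O$ and of rank $\binom{\mu-1}{n}$ over $\mathcal O/(F(0))$, respectively.*

*A direct sum $\bigoplus_aV_a$ of indecomposable modules is universal if and only if $\mathrm{Ext}^1_{\bar A}(V_a,V_b)=0$ for all $a\ne b$. Its ring is then the tensor product over $\mathcal O$ of the $R(A,V_a)$.*

The self-injective case with $\mathcal O=k$ is [BW, Thm. 1.2]. Theorem A also identifies the rings of [BW] as cohomology rings of Grassmannians (Lemma 5).

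In the remaining theorems $k$ is algebraically closed.

Let $\operatorname{char}k=p$ and $W=W(k)$. Let $B$ be a block of $WG$, for a finite group $G$, with cyclic defect group $D\neq1$ and $e$ simple modules. Put $\mu=(|D|-1)/e$. Let $E\le(\mathbb Z/|D|)^\times$ be the subgroup of order $e$, let $\omega:E\to W^\times$ be the Teichmüller character, and let $\zeta$ be a primitive $|D|$-th root of unity. Define
$$\eta_u=\frac1e\sum_{a\in E}\omega(a)^{-1}(\zeta^{au}-1),\qquad \Phi(z)=\prod_u(z-\eta_u^e)\in W[z].$$
The product runs over representatives of the nonzero $E$-orbits in $\mathbb Z/|D|$.

**Theorem B.** *Let $V$ be an indecomposable non-projective $\bar B$-module at distance $d-1$ from a boundary of the stable Auslander–Reiten quiver. Write $d=ne+i$ with $0\le i<e$. Then $V$ is universal over $W$, and $R(WG,V)$ is as follows.*

| Case | $R(WG,V)$ | Free of rank |
|---|---|---|
| $e=1$ | $\mathcal D_d(W,(1+z)^{\lvert D\rvert}-1)$ | $\binom{\lvert D\rvert}{d}$ over $W$ |
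| $e>1$, $i\le1$ | $\mathcal D_n(W,\Phi)$ | $\binom{\mu}{n}$ over $W$ |
| $i\ge2$ | $\mathcal D_n(W/\lvert D\rvert W,\Phi^\flat)$ | $\binom{\mu-1}{n}$ over $W/\lvert D\rvert W$ |

*The statement on direct sums in Theorem A also holds for $B$.*

Next, let $\Lambda$ be a connected, non-simple, representation-finite self-injective $k$-algebra. Its stable Auslander–Reiten quiver is $\mathbb Z\Delta/\langle\sigma\tau^{-r}\rangle$. Here $\Delta$ is a Dynkin diagram with Coxeter number $h$, and $\sigma$ is an automorphism fixing a vertex. The *type* of $\Lambda$ is $(\Delta,r/(h-1),\operatorname{ord}\sigma)$; see [Ri1, As]. For $\Delta=D_N$, number the rows $1,\dots,N-2$ along the long arm, ending at the branch vertex. Call rows $N-1$ and $N$ the *short rows*.

**Theorem C.** *Let $V$ be an indecomposable non-projective $\Lambda$-module.*

1. *In types $(A_n,s/n,1)$, $V$ is universal and its ring is that of the corresponding module over a Nakayama algebra. This is the case treated in [BW].*
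2. *In type $(D_{3m},1/3,1)$, $m\ge2$, with $\Lambda$ standard or not, the answer depends on the row $j$ of $V$ as in the table below.*
3. *In all other types, $V$ is universal and $R(\Lambda,V)=k$.*

| Row $j$ | $R(\Lambda,V)$ | Universal? |
|---|---|---|
| $1\le j\le m$ | $k$ | yes |
| $m<j\le2m-2$ | $k[[s]]$ | no |
| $j=2m-1,\ 2m$ | $k[[s,t]]/(s^2-t^2,\ s^2(s+t))$ | no |
| $2m<j\le3m-2$ | $k[s,t]/(s^2,t^2)$ | yes |
| $j=3m-1,\ 3m$ | $k[t]/(t^2)$ | yes |

*Thus all indecomposable $\Lambda$-modules are universal if and only if the type is not $(D_{3m},1/3,1)$. An arbitrary $\Lambda$-module is universal if and only if its versal ring is Artinian.*

**Theorem D.** *Every wild $k$-algebra has a non-universal indecomposable module. All indecomposable modules in a block of $kG$ are universal if and only if its defect groups are cyclic. The latter statement holds both over $k$ and over $W$.*

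Theorems C and D answer the question of [BW] for representation-finite self-injective algebras, for wild algebras and for all blocks. I do not settle it for the remaining algebras of finite or tame type.

The negative results use degenerations to indecomposable modules. That phenomenon goes back to Riedtmann [Ri2]. Its connections with wildness and with type $(D_{3m},1/3,1)$ appear in [SZ] and [Zw].

## 2. General lemmas

**Lemma 1.** *$V$ is universal if and only if $\mathrm{End}_{RA}(M)\to\mathrm{End}_{\bar A}(V)$ is surjective for every lift $M$ over every Artinian $R$.*

*Proof.* We use Schlessinger's criterion ([Sch, §2], [BW, Lemma 2.6]). It says that $V$ is universal if and only if, for every surjection $R\to R'$ of Artinian rings and every lift $M$ over $R$, each automorphism of $M'=R'\otimes_RM$ reducing to $1_V$ lifts to $M$.

Choose generators $a_1,\dots,a_g$ of $A$. Then $\mathrm{End}_{RA}(M)$ is the kernel of
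$$d_M:\mathrm{End}_R(M)\to\mathrm{End}_R(M)^g,\qquad f\mapsto([f,a_j])_j.$$
In suitable bases $d_M=\mathrm{diag}(I,\Theta)$, where $\Theta$ has entries in $\mathfrak m_R$. By Nakayama's lemma, all endomorphisms of $V$ lift to $M$ exactly when $\Theta=0$. In that case $\ker d_M$ commutes with base change, so the criterion holds for $M$.

If $\Theta\ne0$, let $R'$ be $R$ modulo the entries of $\Theta$. All endomorphisms of $V$ lift to $M'$, so some $f\in\mathrm{End}_{R'A}(M')$ does not lift to $M$. Then $1+xf$ violates the criterion for $R[x]/(x^2)\to R'[x]/(x^2)$. ∎

**Lemma 2.** *Let $V=V_1\oplus V_2$. If $\mathrm{Ext}^1_{\bar A}(V_1,V_2)=0=\mathrm{Ext}^1_{\bar A}(V_2,V_1)$, then direct sum gives $\mathrm{Def}_{V_1}\times\mathrm{Def}_{V_2}\cong\mathrm{Def}_V$. Otherwise $V$ is not universal, and $R(A,V)$ maps onto $k[[t]]$.*

*Proof.* The map is always injective, because the diagonal blocks of an isomorphism reducing to $1_V$ are isomorphisms of lifts.

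For surjectivity, induct on the length of $R$. Suppose a lift is block diagonal modulo $t\neq0$, where $t\mathfrak m_R=0$. Its off-diagonal blocks are $t$ times derivations of $\bar A$. These are inner by hypothesis, so conjugation by a matrix congruent to $1$ modulo $t$ removes them.

Conversely, suppose $\delta:\bar A\to\mathrm{Hom}_k(V_1,V_2)$ is a non-inner derivation, and let $\rho_a$ be the representation on $V_a$. Then $\left(\begin{smallmatrix}\rho_1&0\\t\delta&\rho_2\end{smallmatrix}\right)$ is a lift over $k[[t]]$. It is nontrivial modulo $t^2$, so it gives a surjection $R(A,V)\to k[[t]]$. A lift modulo $t^2$ of the projection onto $V_1$ would exhibit $\delta$ as inner. Now apply Lemma 1. ∎

A projective module $P$ has exactly one deformation over each $R$. So Lemma 2 gives $\mathrm{Def}_{V\oplus P}\cong\mathrm{Def}_V$ when $\bar A$ is self-injective. Over a field, the next lemma is due to Bleher and Vélez-Marulanda [BV2].

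**Lemma 3.** *Suppose $\bar A$ and $\bar A'$ are self-injective, and bimodules $X,Y$ give a stable equivalence of Morita type between $A$ and $A'$. Then $\mathrm{Def}_V\cong\mathrm{Def}_{X\otimes_AV}$.*

*Proof.* The bimodules are projective on each side, so tensoring gives natural maps
$$\mathrm{Def}_V\to\mathrm{Def}_{X\otimes V}\to\mathrm{Def}_{Y\otimes X\otimes V}\to\mathrm{Def}_{X\otimes Y\otimes X\otimes V}.$$
Each composite of two consecutive maps adds a lift of a projective module, and is therefore bijective. Hence all three maps are bijective. ∎

**Lemma 4.** *Let $\mathcal O=k$ and $d=\dim\mathrm{Ext}^1_A(V,V)$. Suppose a quotient $S$ of $k[[x_1,\dots,x_d]]$ carries a lift that specializes to every deformation of $V$. Then $S\cong R(A,V)$.*

*Proof.* There are maps $R(A,V)\xrightarrow{\phi}S\xrightarrow{\psi}R(A,V)$ whose composite preserves the versal deformation. So $\psi\phi$ is the identity on the cotangent space. It is therefore surjective, and hence an automorphism. Thus $\phi$ is injective, and it is injective on cotangent spaces. By dimension it is also surjective on cotangent spaces, so it is surjective. ∎

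## 3. Proof of Theorem A

The following facts about factorization algebras are classical.

**Lemma 5.** *Suppose $F$ is monic and $F\equiv z^\mu$ modulo $\mathfrak m_{\mathcal O}$. Then $\mathcal D=\mathcal D_n(\mathcal O,F)$ is free of rank $\binom{\mu}{n}$ over $\mathcal O$ and equals $\mathcal O[[t_1,\dots,t_n]]/(r_1,\dots,r_n)$. Moreover $k\otimes\mathcal D\cong H^*(\mathrm{Gr}(n,\mathbb C^\mu),k)$.*

*Proof.* The splitting algebra $S$ of $F$, obtained by adjoining the roots one at a time, is $\mathcal O$-free of rank $\mu!$. Over $\mathcal D$ there is a universal factorization $F=gg'$. By the universal properties, $S$ is the tensor product over $\mathcal D$ of the splitting algebras of $g$ and $g'$. So $S$ is $\mathcal D$-free of rank $n!(\mu-n)!$, which gives the first claim.

The roots are nilpotent in $k\otimes S$. Hence the $t_j$ are nilpotent in the subring $k\otimes\mathcal D$, which gives the second claim.

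Finally, $gg'=z^\mu$ is the usual presentation of the cohomology ring by the Chern classes of the two tautological bundles. ∎

Let $H$ be the path algebra over $\mathcal O$ of the oriented cycle. By Nakayama's lemma, our choices define a surjection $H\to A$. An $H$-module is the same thing as a $\mathbb Z/e$-graded $\mathcal O[y]$-module with $\deg y=1$. Renumber so that $j=0$. Then $H\varepsilon_0=\mathcal O[y]$ and $V=k[y]/(y^d)$, where $d=ne+i$.

Let $M$ be a lift over $R$ of $V$ as an $H$-module. Choose $v\in M$ of degree $0$ lifting $1$. Then $v,yv,\dots,y^{d-1}v$ is a homogeneous basis. Expanding $y^dv$ in it gives an isomorphism of lifts
$$M\cong M_g:=R[y]/(y^ig(y^e)),$$
where $g$ is monic of degree $n$ and $g\equiv z^n$ modulo $\mathfrak m_R$. Every such $g$ occurs. Moreover $M$ determines $g$, because $Y^ig(Y^e)$ is the characteristic polynomial of $y$ on $M$. So deformations of $V$ as an $H$-module correspond bijectively, and naturally in $R$, to these polynomials.

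The same argument applies to the lift $A\varepsilon_0$ of $\bar A\varepsilon_0$, with generator $\varepsilon_0$. It gives $A\varepsilon_0=\mathcal O[y]/(y^cF(y^e))$ with $F\equiv z^\mu$.

Now $M_g$ is an $RA$-module exactly when $R[y]\to M_g$ factors through $RA\varepsilon_0$. This means that
$$y^ig(y^e)\ \text{ divides }\ y^cF(y^e).$$
The quotient must be homogeneous. It has the form $y^{c-i}g'(y^e)$ if $i\le c$, and $y^{e+c-i}g'(y^e)$ if $i>c$. So the condition is $g\mid F$ in the first case. In the second case it is $zg\mid F$, that is, $F(0)=0$ in $R$ and $g\mid F^\flat$.

By Lemma 5, the stated rings represent $\mathrm{Def}_V$ and have the stated structure. The assertion on direct sums follows from Lemma 2. ∎

**Remark.** The hypotheses "connected" and "basic" are harmless, since block decompositions and Morita reductions lift to $A$. The hypothesis "split" is necessary. Take $k=\mathbb R$ and $A=\mathbb C\oplus\mathbb Cy$, with $y^2=0$ and $y\lambda=\bar\lambda y$. The simple module has a lift $\mathbb C[t]/(t^2)$ on which $y$ acts as $t$ times conjugation. Multiplication by $\sqrt{-1}$ does not lift to it.

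## 4. Proof of Theorem B

Over $W$, the block $B$ is Rickard equivalent to its Brauer correspondent. This is Rouquier's theorem [Ro]; for unramified coefficients see [KL, Thm. 1.12]. The correspondent is Morita equivalent to $A=W[D\rtimes E]$, by Külshammer's theorem (see [KL, Rem. 1.14]). A Rickard equivalence of blocks induces a stable equivalence of Morita type [Rk, Br], and this preserves the stable Auslander–Reiten quiver. The block idempotent acts as $1$ on every lift of $V$. By Lemma 3, it therefore suffices to treat $A$.

Let $x$ generate $D$, and put
$$y=\frac1e\sum_{a\in E}\omega(a)^{-1}(x^a-1).$$
In $kD$ we have $y\equiv x-1$ modulo $(x-1)^2$, so $WD=W[y]$. Also $aya^{-1}=\omega(a)y$ for $a\in E$. If $\varepsilon_j\in WE$ is the idempotent of $\omega^j$, then $y\varepsilon_j=\varepsilon_{j+1}y$. We are thus in the setting of Theorem A.

Each $A\varepsilon_j$ is free of rank one over $WD$. So the eigenvalues of $y$ on it are the $\eta_u$ for $u\in\mathbb Z/|D|$. We have $\eta_0=0$ and $\eta_{au}=\omega(a)\eta_u$, and $E$ acts freely on the nonzero $u$. Hence the characteristic polynomial is $Y\Phi(Y^e)$.

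If $e=1$, then $c=0$ and $F=z\Phi(z)=(1+z)^{|D|}-1$. If $e>1$, then $c=1$ and $F=\Phi$.

Next we compute $\Phi(0)$. In $WD=W[y]/(y\Phi(y^e))$, the augmentation ideal is $(y)$. Its annihilator is generated by $\Phi(y^e)$, and also by the sum of all elements of $D$. Applying the augmentation gives $\Phi(0)W=|D|W$.

The module corresponding to $V$ has length $d$ or $|D|-d$. Theorem A gives isomorphic rings for these two lengths, by exchanging a divisor with its complementary factor. This proves the table, and Lemma 2 handles direct sums. ∎

## 5. Proof of Theorem C

### 5.1 Results used

We use Asashiba's classification [As], which builds on Riedtmann's work.

* Type $(A_n,s/n,1)$ is derived equivalent to a self-injective Nakayama algebra.
* Type $(D_{3m},1/3,1)$ is derived equivalent to one of the symmetric algebras $\Lambda_m^\epsilon$ below.
* Every other type either is $(D_{3m},s/3,1)$ with $m,s\ge2$, or has $h\ge4$ and $r/(h-1)$ a positive integer. In both cases $2r>h$.

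The quiver of $\Lambda_m^\epsilon$ has vertex set $\mathbb Z/m$, arrows $\alpha_i:i-1\to i$ for $1\le i\le m$, and a loop $\beta$ at $0$. The relations are

* (R1) $\beta^2=\alpha_m\cdots\alpha_1$;
* (R2) $\alpha_1(1-\epsilon\beta)\alpha_m=0$;
* (R3) $\alpha_j\cdots\alpha_1\beta\alpha_m\cdots\alpha_j=0$ for $1\le j\le m$.

The standard algebra has $\epsilon=0$. The nonstandard one has $\epsilon=1$ and $\operatorname{char}k=2$.

Derived equivalent self-injective algebras are stably equivalent of Morita type [Rk, Cor. 5.5]. So Lemma 3 proves part 1 and reduces part 2 to $\Lambda_m^\epsilon$.

By [Ri1] there is a covering functor from the mesh category $k(\mathbb Z\Delta)$ to the stable category of indecomposable modules. Thus $\underline{\mathrm{Hom}}(X,Y)\cong\bigoplus_{\tilde Y}\mathrm{Hom}(\tilde X,\tilde Y)$, where $\tilde X$ is a fixed vertex over $X$ and $\tilde Y$ runs over the vertices over $Y$.

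We also use three standard facts about the mesh category, obtained by knitting [Ga, §6.5].

**(M1)** Paths of length greater than $h-2$ are zero.

**(M2)** For $\Delta=D_N$, the polynomial $\sum_a\dim\mathrm{Hom}(X,\tau^{-a}X)\,q^a$ equals
$$(1+q+\dots+q^{j-1})(1+q^{N-1-j})$$
if $X$ is in row $j\le N-2$. It equals $\sum_{0\le2a\le N-2}q^{2a}$ if $X$ is in a short row.

**(M3)** For $\Delta=D_N$, let $\ell(X)=\sum_Y\dim\mathrm{Hom}(Y,X)$, summed over row $N$. Then $\ell=j$ on row $j\le N-2$, and $\ell\le N/2$ on the short rows.

The space $\mathrm{Ext}^1(V,V)$ is dual to $\underline{\mathrm{Hom}}(V,\tau V)$. Paths from $\tilde V$ to vertices over $\tau V$ have length $2ur-2$ with $u\ge1$. If $2r>h$, they all vanish by (M1). Then $\mathrm{Ext}^1(V,V)=0$, so every lift is trivial. This proves part 3.

From now on let $\Lambda=\Lambda_m^\epsilon$, so that $N=3m$ and $r=2m-1$. Since $\tau=\Omega^2$, both the versal ring and universality are constant along rows [BW, Prop. 2.4].

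The only exponent in (M2) that can be congruent to $-1$ modulo $r$ is $2m-2$. Reading off its coefficient gives
$$\dim\mathrm{Ext}^1(V,V)=\begin{cases}0&j\le m,\\ 1&m<j\le2m-2,\text{ or } j\text{ short},\\ 2&2m-1\le j\le3m-2.\end{cases}\tag{1}$$
Since $r$ is odd and $2r>N-2$, (M2) also gives $\underline{\mathrm{End}}(V)=k$ on the short rows. Those modules are therefore universal [BV1, Thm. 2.6].

### 5.2 A family of modules and their lifts

For $0\le c\le2m-2$, put $a=\min(c,m-1)$ and $b=c-a$. Let $V_c$ be the string module
$$w_{m-a}\to\cdots\to w_{m-1}\xrightarrow{\alpha_m}v'\xleftarrow{\ \beta\ }v\xrightarrow{\alpha_1}u_1\to\cdots\to u_b .$$
Here $v,v'$ lie at vertex $0$, the vectors $u_i,w_i$ lie at vertex $i$, and the unlabelled arrows are $\alpha$'s. Set $u_i=0$ for $i>b$. Each $V_c$ is indecomposable. It is not projective, because $\beta\alpha_m$ kills it.

On a lift of $V_0$ we have $\beta^2=0$, and the basis $v,\beta v$ shows that the lift is trivial. So $\mathrm{Ext}^1(V_0,V_0)=0$.

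Let $c\ge1$, and let $M$ be a lift of $V_c$ over $R$. Lift $v$ and $w_{m-a}$, and define the other $w_i$ and $v'$ by applying the $\alpha$'s. After rescaling $w_{m-a}$, we have in the basis $v,v'$
$$\beta=\begin{pmatrix}s&q\\1&t\end{pmatrix},\qquad \beta^2=\begin{pmatrix}s^2+q&q(s+t)\\ s+t&q+t^2\end{pmatrix},\qquad s,t,q\in\mathfrak m_R.$$

**The case $1\le c\le m-2$.** Here $M$ vanishes at vertex $1$. The relations reduce to $\beta^2=0$, that is, $t=-s$ and $q=-s^2$.

**The case $c\ge m-1$.** If $b\ge1$, lift $u_1$ and define $u_2,\dots,u_b$ by applying the $\alpha$'s. We first arrange that $\alpha_{b+1}u_b=0$.

For $b<m-1$, this is done by subtracting from $u_1$ a suitable element of $\mathfrak m_Rw_1$. For $b=m-1$, the same operation gives $\alpha_mu_{m-1}=\gamma v$ for some $\gamma\in R$. Then (R2) gives $\gamma\,\alpha_1(1-\epsilon\beta)v=0$. The vector $\alpha_1(1-\epsilon\beta)v$ reduces to $u_1\ne0$, so $\gamma=0$.

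After rescaling the $u_i$, write
$$\alpha_1v=u_1+\lambda w_1,\qquad\alpha_1v'=xu_1+\lambda'w_1.$$
If $b=0$, the terms in $u_1$ and the parameter $x$ are absent.

Relation (R1) is equivalent to
$$q=-s^2,\qquad s^2(s+t)=0,\qquad\lambda=s+t,\qquad\lambda'=t^2-s^2.$$
Given these, $\alpha_1\beta v'=(tx-s^2)u_1+t\lambda'w_1$. So (R2) is equivalent to
$$\lambda'=0,\qquad x=-\epsilon s^2(1-\epsilon t)^{-1}.$$
It follows that $\alpha_1\beta v'=-s^2(1-\epsilon t)^{-1}u_1$. Relation (R3) is now automatic for $j=1$. For $j\ge2$ it says $s^2u_j=0$. This is no condition if $b\le1$, and it is the condition $s^2=0$ if $b\ge2$.

These formulas define a lift of $V_c$, specializing to every deformation, over the ring
$$\begin{cases}k[[s]]&1\le c\le m-2,\\ k[[s,t]]/(s^2-t^2,\ s^2(s+t))&c=m-1,\ m,\\ k[s,t]/(s^2,t^2)&c>m.\end{cases}\tag{2}$$

### 5.3 Universality

Let $f$ be the endomorphism of $V_c$ that sends $v$ to $v'$ and kills the other basis vectors.

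Suppose $1\le c\le m$, and take the lift with $t=-s$ over $R=k[s]/(s^3)$. At vertex $0$, a lift of $f$ commutes with $\beta$, which has cyclic vector $v$. So there it equals $c_0+c_1\beta$, with $c_1$ a unit. It must also preserve $\operatorname{im}\alpha_m=Rv'$. This is impossible, since $\beta v'=-s^2v-sv'\notin Rv'$. By Lemma 1, $V_c$ is not universal.

Suppose $c>m$. An endomorphism of $V_c$ is determined by $v\mapsto c_1v+c_2v'$ and $w_1\mapsto c_3w_1+c_4u_1$. The equation $\beta v=\alpha_m\cdots\alpha_2w_1$ forces $c_1=c_3$. So $\mathrm{End}(V_c)$ has basis $1,f,f'$, where $f'$ sends $w_i$ to $u_i$ and kills the other basis vectors.

In the normal form of any lift we have $s^2=t^2=0$ and
$$\beta v=sv+v',\qquad\beta v'=tv',\qquad\alpha_1v=u_1+(s+t)w_1,\qquad\alpha_1v'=0.$$
The following maps commute with all arrows, and they lift $f$ and $f'$ respectively:

* $\beta$ at vertex $0$, together with $u_i\mapsto su_i$ and $w_i\mapsto tw_i$;
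* zero at vertex $0$, together with $w_i\mapsto u_i$ and $u_i\mapsto-(s+t)u_i$.

By Lemma 1, $V_c$ is universal.

### 5.4 The module $V_c$ lies in row $m+c$

Let $S_i$ and $P_i$ be the simple and projective modules at vertex $i$. The almost split sequence starting at $\Omega S_i=\operatorname{rad}P_i$ has middle term $P_i\oplus\operatorname{rad}P_i/\operatorname{soc}P_i$.

For $i\ne0$, the module $P_i$ is uniserial. So $\Omega S_i$, and hence $S_i$, lies in row $1$ or in a short row. Since $\mathrm{Ext}^1(S_i,S_i)=0$, formula (1) puts $S_i$ in row $1$.

For $i=0$ we have $\operatorname{rad}P_0/\operatorname{soc}P_0\cong V_{2m-2}$, via
$$v=\beta,\qquad v'=\beta^2,\qquad w_i=\alpha_i\cdots\alpha_1,\qquad u_i=\alpha_i\cdots\alpha_1\beta.$$
This module is indecomposable and $\mathrm{Ext}^1(S_0,S_0)\ne0$. So $\Omega S_0$ and $S_0$ lie in short rows, and $V_{2m-2}$ lies in row $3m-2$.

Through the covering functor, $\ell(X)=\sum_Y\dim\underline{\mathrm{Hom}}(Y,X)$, summed over the modules in row $N$. So $\ell$ is subadditive on triangles. The modules $V_c$ and $V_{c+1}$ lie in a short exact sequence whose remaining term is some $S_i$ with $i\ne0$. Therefore
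$$|\ell(V_{c+1})-\ell(V_c)|\le1.$$
By (1) we have $\ell(V_0)\le m$, while $\ell(V_{2m-2})=3m-2$. This forces $\ell(V_c)=m+c$ for all $c$.

No $V_c$ lies in a short row. For $c=0$ this follows from (1). For $1\le c\le m$ it holds because $V_c$ is not universal. For $c>m$ it holds because $\ell(V_c)>N/2$.

Hence $V_c$ lies in row $m+c$. By (1) and Lemma 4, the rings (2) are the versal rings. Together with (1) and §5.3, this proves the table for all rows $j\le3m-2$.

### 5.5 The short rows

Let $X$ lie in a short row, and let $\xi$ span $\mathrm{Ext}^1(X,X)$. Up to sign, the obstruction to extending $\xi$ over $k[t]/(t^3)$ is its Yoneda square. So $R(\Lambda,X)\cong k[t]/(t^2)$ if and only if $\xi^2\ne0$. Equivalently, some composite
$$X\to\Omega^{-1}X\to\Omega^{-2}X$$
is nonzero in the stable category. By the covering functor, this can be tested in the mesh category.

Let $\iota$ be the automorphism of $\mathbb ZD_N$ that exchanges the short rows. It acts on the mesh category and on the stable quiver. The vertex $\iota X$ is the only vertex other than $X$ with the same immediate predecessors as $X$. Since $\Omega$ induces an automorphism of the stable quiver, it follows that $\Omega$ commutes with $\iota$ on the short rows. So the condition holds for $X$ if and only if it holds for $\iota X$.

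A lift of $S_0$ is a scalar $\beta=t$ with $t^2=0$. The condition therefore holds on the row of $S_0$, and hence on both short rows. This completes the table.

The last assertion of Theorem C holds for indecomposable modules by inspection, and in general by Lemma 2. ∎

## 6. Proof of Theorem D

A module that is not universal over $k$ is not universal over $W$, by Lemma 1. Theorem B, together with the trivial case of projective modules, handles cyclic defect groups. So it remains to construct non-universal modules with $\mathcal O=k$.

**Lemma 6.** *Let $M$ be a $k[t]\otimes A$-module that is free of finite rank over $k[t]$. Suppose its fibres satisfy $M_t\cong M_1\not\cong M_0$ for all $t\in k^\times$. Then $M_0$ is not universal.*

*Proof.* The orbit of $M_0$ lies in the boundary of the orbit of $M_1$, so $\dim\mathrm{End}(M_0)>\dim\mathrm{End}(M_1)$. Thus the generic rank of $d_M$ exceeds its rank at $0$. Over $k[[t]]$, the block $\Theta$ from the proof of Lemma 1 is therefore nonzero. It remains nonzero modulo some power of $t$. ∎

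Let $T=k[x,y]/(x^2,y^2)$. Define $T$-modules $L_t$ with basis $u_1,u_2,v_1,v_2$ by
$$yu_1=v_1,\qquad yu_2=v_2,\qquad xu_1=v_2+tu_2,\qquad xv_1=tv_2,$$
all other products being zero. For $t\ne0$, the module $L_t$ is free on $u_1$. The module $L_0$ is the Kronecker module given by the identity and a nilpotent Jordan block of size two. It is indecomposable and not free.

### 6.1 Wild algebras

Suppose $A$ is wild. By definition there is an $A$-$k\langle x,y\rangle$-bimodule $X$, free of finite rank on the right, such that $X\otimes-$ preserves indecomposability and non-isomorphism of finite-dimensional modules. Then $X\otimes L_0$ is indecomposable, and it is not universal by Lemma 6.

A block with non-cyclic defect group $D$ is wild unless $p=2$ and $D$ is dihedral, semidihedral or generalized quaternion (Bondarenko–Drozd; see [Er]). Here the Klein four group counts as dihedral. For these cases we use the following lemma.

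**Lemma 7.** *Let $H\le G$. Let $U$ be a non-universal indecomposable module in a block $b$ of $kH$, with vertex $Q$ and source $S$. Assume that $C_G(Q)\le H$ and that*
$$\underline{\mathrm{Hom}}_{Q\cap{}^gQ}(S,{}^gS)=0\quad\text{for all }g\in G\setminus H.$$
*Then $b^G$ has a non-universal indecomposable module.*

*Proof.* For any lift $M$ of $U$, the $RH$-module $M$ is a natural direct summand of $\mathrm{Ind}_H^GM$. So a lift of $\mathrm{Ind}\,f$ to $\mathrm{Ind}\,M$ yields a lift of $f\in\mathrm{End}(U)$ to $M$. By Lemma 1, $\mathrm{Ind}_H^GU$ is not universal.

By adjunction,
$$\underline{\mathrm{End}}_G(\mathrm{Ind}_H^GU)=\underline{\mathrm{End}}_H(U)\oplus\underline{\mathrm{Hom}}_H\bigl(U,\ k[G\setminus H]\otimes_{kH}U\bigr).$$
The module $U$ is a summand of $\mathrm{Ind}_Q^HS$. By Mackey's formula, the last term is therefore a summand of a direct sum of the spaces assumed to vanish.

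Since $U$ is not projective, the stable endomorphism ring of $\mathrm{Ind}_H^GU$ is local. Hence $\mathrm{Ind}_H^GU=V\oplus P$, with $V$ indecomposable and $P$ projective. By Lemma 2, $V$ is not universal.

Finally, $U$ is a summand of $V|_H$ whose vertex satisfies $C_G(Q)\le H$. By the theorem of Nagao and Green [Al, §14], $V$ lies in $b^G$. ∎

Let $B$ now be a block of $kG$ with defect group $D$, and let $p=2$.

### 6.2 Dihedral and semidihedral defect groups

Choose a Klein four subgroup $Q=\langle g_1,g_2\rangle\le D$, and put $H=C_G(Q)$. Since $Q\le D$, there is a block $b$ of $kH$ with $b^G=B$. A defect group of $b$ contains $Q$ centrally and is conjugate to a subgroup of $D$. Every Klein four subgroup of $D$ is self-centralizing in $D$, so this defect group is $Q$. As $Q$ is central in $H$, we get $b\cong\mathrm{Mat}_d(kQ)$ as a $kQ$-algebra, for some $d$.

Choose $\lambda\in k\setminus\mathbb F_4$, and identify $kQ$ with $T$ by
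$$x=(g_1-1)+\lambda(g_2-1),\qquad y=g_2-1.$$
The $b$-module $U=k^d\otimes L_0$ is indecomposable, and it is not universal by Lemma 6.

The rank variety of $L_0$ is the line through $(1,\lambda)$. This line is not defined over $\mathbb F_2$, so $L_0$ is free over every proper subgroup of $Q$. Thus $U$ has vertex $Q$ and source $L_0$, and the vanishing required in Lemma 7 holds for $g\notin N_G(Q)$.

An element $g\in N_G(Q)\setminus H$ acts on $Q$ as a nontrivial element of $\mathrm{GL}_2(\mathbb F_2)$. All eigenlines of such an element are defined over $\mathbb F_4$. So $L_0$ and ${}^gL_0$ have distinct lines as rank varieties. Hence $\mathrm{Hom}_k(L_0,{}^gL_0)$ has zero rank variety and is projective [Be, §5.8], which gives the required vanishing. Lemma 7 now produces a non-universal indecomposable module in $B$.

### 6.3 Generalized quaternion defect groups

Let $Z$ be the unique subgroup of order two in $D$, and put $H=C_G(Z)$, so that $H\ge N_G(D)$. Let $b$ be the Brauer correspondent of $B$ in $H$. Its image in $k[H/Z]$ is a block with dihedral defect group $D/Z$. By §6.2, that block has a non-universal indecomposable module $U$. By Lemma 1, $U$ remains non-universal as a $kH$-module.

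In particular $U$ is not projective, so it has a nontrivial vertex $Q\le D$. Then $Z\le Q$, so $C_G(Q)\le H$. If $Q\cap{}^gQ\neq1$, then $Z={}^gZ$ and hence $g\in H$. So Lemma 7 applies again. ∎
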